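# Coulomb Interactions via Local Dynamics: Exponential Accuracy, Exact Sampling and Ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a version of Maxwell equations Molecular Dynamics whose potential of mean force converges exponentially to the Ewald energy on a fixed lattice. An error $\varepsilon$ per particle costs $O(N\log^3(1/\varepsilon))$ local operations per time step, uniformly in box size and density, and no self-energy subtraction is needed. The interaction range grows like $\log(1/\varepsilon)$, which we show to be optimal for schemes with one charge variable per lattice site. We also give a local integrator whose stationary particle distribution has no time step error, and prove that it is ergodic with a thermostat on the particles alone. All results are analytical.

## 1. Introduction

The Coulomb interaction couples every charge in a simulation to every other one. Mesh Ewald methods [1, 2] and the Fast Multipole method [3] evaluate it with an error that falls exponentially with their order. They need a Fourier transform or a hierarchy of grids, which carries information across the whole box in every time step. Real-space Ewald methods [4, 5] likewise solve a global Poisson problem in every step.

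Maggs and Rossetto [6] found a way around this. If an electric field is constrained by Gauss' law and otherwise fluctuates thermally, the charges acquire a Coulomb potential of mean force, although all updates are local. Rottler and Maggs [7] and Pasichnyk and Dünweg [8] turned this idea into Maxwell equations Molecular Dynamics (MEMD).

The price has been accuracy. The linear interpolation of Ref. [8] needs a fine lattice, which is prohibitive for dilute systems. Its self-energy subtraction is also spoiled by time step errors. Splines and Yukawa subtraction [7, 9] reduce the lattice artifacts, but leave errors that decay as a power law. For their later implementation, Fahrenberger and Holm [10] report that interpolation and retardation together keep the relative force error of typical systems above $10^{-3}$. Further local schemes are developed in Refs. [11, 12]. We know of no local dynamics with an exponential error bound for the potential of mean force, and of no ergodicity proof for MEMD without a field thermostat.

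This paper answers the following questions.

1. *Can MEMD be made arbitrarily accurate on a fixed lattice?* Yes. With stencils of width $O(P)$, the errors of the energy per particle and of the mean force are $O(e^{-\pi^2P/8})$, uniformly in the system size.
2. *Does a dilute system need more lattice sites than particles?* No. The lattice spacing may equal the mean interparticle distance, and the self-energy is constant to the same exponential accuracy.
3. *Could a much shorter range achieve the same?* No. With one charge variable per site and a pair correction of range $R$ lattice spacings, the error is at least of order $e^{-2\pi R}$, up to the size of that correction.
4. *Must the time step bias the static averages?* No. Ref. [8] suggested a combination with Monte Carlo. We give one that is local and leaves the field update deterministic.
5. *Does the field need its own thermostat?* Ref. [7] argued that it does, and Ref. [8] conjectured that it does not. For our integrator we prove that a particle thermostat suffices. The proof includes the lattice model of Ref. [8].

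Several ingredients are borrowed. Gaussian charge clouds and deconvolution of the assignment function are standard in mesh Ewald methods [1, 2, 4]. Charge-conserving currents come from plasma simulation [13]. Metropolis moves along lattice axes and the treatment of the uniform field mode follow Refs. [9, 14]. Metropolis correction of a Langevin step goes back to Horowitz [15]; see also Ref. [16]. The new parts are the filtered field energy with its uniform error bound, the lower bound, and the exactness and ergodicity of the combined integrator.

In what follows, Secs. 2 and 3 set up the method and Sec. 4 bounds its error. Section 5 treats cost, optimality and sampling. The remaining proofs are in the appendices.

## 2. Continuum Theory

We set the lattice spacing $a$ and $\epsilon_0$ to one. The box is a periodic cube of integer side $L$ and volume $V=L^3$. It contains $N$ particles of mass $m$ and charges $e_i=\pm e$, with $\sum_ie_i=0$. The inverse temperature is $\beta$, and $l_B=\beta e^2/4\pi$ is the Bjerrum length.

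The non-electrostatic potential $U$ is short-ranged and continuously differentiable except where particles coincide. We assume that its core makes the Boltzmann factors below integrable. The repulsive Lennard-Jones potential of Ref. [8] is an example.

Our target is the Ewald energy with metallic boundary conditions. Up to a constant, it is

$$
\mathcal H_E=\sum_{i<j}e_ie_j\Phi_E(r_i-r_j),\qquad \Phi_E(r)=\frac1V\sum_{k\ne0}\frac{e^{ik\cdot r}}{k^2},\tag{1}
$$

where $k\in(2\pi/L)\mathbb Z^3$. Ewald's decomposition reads

$$
\Phi_E=\Phi_G+v^{\rm per}-\frac{\sigma^2}{V},\qquad
\Phi_G(r)=\frac1V\sum_{k\neq0}\frac{e^{-\sigma^2k^2}}{k^2}e^{ik\cdot r},\qquad
v(r)=\frac{\operatorname{erfc}(r/2\sigma)}{4\pi r},\tag{2}
$$

where "per" denotes the sum over periodic images.

The kernel $\Phi_G$ is the interaction of two Gaussian clouds of variance $\sigma^2$ per direction. Suppose that a field obeys Gauss' law for these clouds. Its longitudinal and transversal energies add, so integrating out the transversal part produces $\Phi_G$. The remainder $v$ can be summed directly.

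On a lattice, wide clouds suppress aliasing. They do not remove the error of the seven-point Laplacian, which then decreases only as a power of $1/\sigma$. We correct that error in the *field energy* and keep the nearest-neighbour form of Gauss' law, so that the constraint can still be maintained locally.

One integer $P\ge1$ fixes the cloud width, the pair cutoff and the error scale:

$$
\sigma^2=P/4,\qquad r_c=6P/5,\qquad \eta=e^{-\pi^2P/8}.\tag{3}
$$

We assume $L>2P+2$. The letter $C$ denotes numerical constants, independent of all parameters and of the configuration.

## 3. Discretization, Lattice Green's Function and Self-Interaction

We use the Yee lattice [17], with charges on the sites $n$. The component $D_\mu(n)$ lives on the link from $n$ to $n+\hat\mu$, and the magnetic field $B$ lives on the plaquettes. The operators div, grad and curl are the usual nearest-neighbour differences. A dot between lattice fields denotes the sum over all components.

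Let $g$ be the one-dimensional Gaussian density of variance $\sigma^2$. Let $g_P$ be its restriction to $[-P,P]$, renormalized to unit integral. With $\chi$ the indicator function of $[-\frac12,\frac12]$, put $w=\chi*g_P$ and $s=\chi*w$. The integer translates of $w$ sum to one, as do those of $s$, and $s'(x)=w(x+\frac12)-w(x-\frac12)$.

The weights for charges and currents, continued periodically, are

$$
S(n,r)=\prod_\mu s(n_\mu-r_\mu),\qquad
W_\mu(n,r)=w(n_\mu+\tfrac12-r_\mu)\prod_{\nu\ne\mu}s(n_\nu-r_\nu).\tag{4}
$$

Since $\partial S/\partial r_\mu=W_\mu(n-\hat\mu,r)-W_\mu(n,r)$, the densities

$$
\rho(n)=\sum_ie_iS(n,r_i),\qquad J_\mu(n)=\sum_ie_i\dot r_{i\mu}W_\mu(n,r_i)
$$

satisfy $\dot\rho+\operatorname{div}J=0$ exactly.

To construct the field energy, let $|t|\le\pi$ and $y=\sin^2(t/2)$. The Taylor series of $\arcsin^2$ gives

$$
T_\infty(t)=\frac{(t/2)^2}{\sin^2(t/2)}=\sum_{l\ge0}\gamma_ly^l,\qquad
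\gamma_l=\frac{2^{2l+1}(l!)^2}{(2l+2)!}>0,\qquad \sum_l\gamma_l=\frac{\pi^2}4 .
$$

Let $T(t)$ be this series truncated after $l=P$. In real space $y$ is $-\frac14$ times the second difference, so $T$ is a one-dimensional stencil of half-width $P$. Writing $T_\mu=T(k_\mu)$, we define $E=KD$ by

$$
E_\mu=K_\mu D_\mu,\qquad K_\mu=T_\mu\prod_{\nu\ne\mu}T_\nu^2,\qquad 1\le K_\mu\le(\pi/2)^{10}.\tag{5}
$$

The operator $K$ is symmetric and has finite range. It leaves uniform fields unchanged, and its bounds do not depend on $P$.

The directly summed energy is $U_c=\sum_{i<j}e_ie_jv_c^{\rm per}(r_i-r_j)$, with $v_c(r)=\max\{v(r)-v(r_c),0\}$. The equations of motion are

$$
\begin{aligned}
m\dot r_i&=p_i,&
\dot p_{i\mu}&=F_{i\mu}=-\frac{\partial(U+U_c)}{\partial r_{i\mu}}+e_i\sum_nW_\mu(n,r_i)E_\mu(n),\\
\dot D&=c\operatorname{curl}^\top B-J,&\dot B&=-c\operatorname{curl}E .
\end{aligned}\tag{6}
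$$

They conserve phase-space volume, Gauss' law $\operatorname{div}D=\rho$, and the energy

$$
\mathcal H=\sum_i\frac{p_i^2}{2m}+U+U_c+\frac12D\cdot KD+\frac12B\cdot B .\tag{7}
$$

The lattice model of Ref. [8] is the case $P=0$: there $g_P$ is a delta function, $K=1$, and a self-energy subtraction replaces $U_c$.

We now identify the accessible states. We take $B$ in the range of curl, which the dynamics preserves. A field obeying Gauss' law decomposes uniquely as

$$
D=-K^{-1}\operatorname{grad}(G\rho)+\bar D+D_\perp ,\tag{8}
$$

where $\bar D$ is uniform and $D_\perp$ lies in the range of $\operatorname{curl}^\top$. The lattice Green's function is

$$
\hat G(k)=\Big(\sum_\mu\frac{4y_\mu}{K_\mu}\Big)^{-1}=\frac{\prod_\mu T_\mu^2}{\sum_\mu4y_\mu T_\mu},\qquad \hat G(0)=0 .\tag{9}
$$

The three terms of Eq. (8) are orthogonal with respect to $K$. Hence

$$
D\cdot KD=\rho\cdot G\rho+V\bar D^2+D_\perp\cdot KD_\perp .\tag{10}
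$$

Because $\sum_nW_\mu=1$, the vector $d=V\bar D+\sum_ie_ir_i$ is conserved when unfolded coordinates are used. In folded coordinates,

$$
V\bar D=d-\sum_ie_ir_i+eLz,\qquad z\in\mathbb Z^3,\tag{11}
$$

where $z$ counts the charge that has wound around the box.

For fixed $d$, the phase space $\Gamma$ therefore has coordinates $(r,p,z,D_\perp,B)$. Let $\lambda$ be Lebesgue measure in the continuous variables times counting measure in $z$. We show in Appendix B that every part of $\Gamma$ is indeed reached.

In the canonical distribution $e^{-\beta\mathcal H}\lambda$, the integrals over $p$, $B$ and $D_\perp$ are independent of the positions. Poisson summation over $z$ then gives the potential of mean force,

$$
\mathcal H_{\rm conf}=U+U_c+\frac12\rho\cdot G\rho+\mathcal H_0,\tag{12}
$$

$$
\beta\mathcal H_0=-\sum_\mu\ln\Big[1+2\sum_{l\ge1}e^{-\pi l^2L/2l_B}\cos(2\pi l\xi_\mu)\Big],\qquad \xi=\frac{d-\sum_ie_ir_i}{eL}.
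$$

For $L\ge l_B$, the term added to 1 in the bracket has modulus at most $2.02\,e^{-\pi L/2l_B}<0.43$. Thus

$$
|\beta\mathcal H_0|\le11\,e^{-\pi L/2l_B}.\tag{13}
$$

This quantifies the observation [9, 14] that mobile ions restore metallic boundary conditions.

The lattice energy $\frac12\rho\cdot G\rho$ equals $\frac12\sum_{i,j}e_ie_j\Phi_{\rm lat}(r_i,r_j)$, where

$$
\Phi_{\rm lat}(r,r')=\sum_{n,n'}S(n,r)\,G(n-n')\,S(n',r').\tag{14}
$$

The terms $i=j$ are the self-interactions. We keep them, since they will turn out to be almost constant.

## 4. Ewald Subtraction

Comparing Eq. (12) with Eqs. (1) and (2), we find

$$
\mathcal H_{\rm conf}=U+\mathcal H_E+\mathcal H_0+\Delta\mathcal H+\text{const},\qquad
\Delta\mathcal H=\frac12\sum_{i,j}e_ie_j\Delta(r_i,r_j),\tag{15}
$$

with the symmetric error kernel

$$
\Delta(r,r')=\Phi_{\rm lat}(r,r')-\Phi_G(r-r')-(v-v_c)^{\rm per}(r-r').
$$

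A pointwise bound on $\Delta$ would only give an error of order $N^2\eta$. We need a bound proportional to $N$.

**Result 1.** *Let $N_n$ be the number of particles in lattice cell $n$. For every configuration,*

$$
|\Delta\mathcal H|\le C\eta\,e^2\sum_nN_n^2,\qquad
\Big(\frac1N\sum_i\Big|\frac{\partial\Delta\mathcal H}{\partial r_i}\Big|^2\Big)^{1/2}\le C\eta\,e^2\max_nN_n .\tag{16}
$$

*The force bound is understood away from the pair cutoff, where $v_c$ has a kink.*

To prove this, consider arbitrary weights $q_i$ at points $r_i$ and define

$$
Q(q)=\sum_n\Big(\sum_{r_i\in\,\text{cell }n}|q_i|\Big)^2 .
$$

Let $\partial$ be either the identity or a first derivative with respect to the first argument. We claim that, for any two sets of weighted points,

$$
\Big|\sum_{i,j}q_iq_j'\,\partial\Delta(r_i,r_j')\Big|\le C\eta\sqrt{Q(q)Q(q')} .\tag{17}
$$

The contribution of $v-v_c$ is bounded in Appendix A. For the rest, let $k$ run over the Brillouin zone $\mathrm{BZ}=(2\pi/L)\mathbb Z^3\cap(-\pi,\pi]^3$, and let $b,b'\in2\pi\mathbb Z^3$. Put $\hat S(k)=\prod_\mu\hat s(k_\mu)$. Poisson summation gives

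$$
\Phi_{\rm lat}(r,r')-\Phi_G(r-r')=\frac1V\sum_{k\in\rm BZ}\sum_{b,b'}M_{bb'}(k)\,e^{i(k+b)\cdot r-i(k+b')\cdot r'},
$$

$$
M_{bb'}(k)=\hat G(k)\hat S(k+b)\hat S(k+b')-\delta_{bb'}\frac{e^{-\sigma^2|k+b|^2}}{|k+b|^2},\tag{18}
$$

where the last term is omitted for $k+b=0$.

Appendix A establishes two estimates. With $\omega_b=\prod_\mu(1+b_\mu^2)^{-1}$, they are

$$
(1+|k+b|)\,|M_{bb'}(k)|\le C\eta\,\omega_b\omega_{b'},\tag{19}
$$

$$
\frac1V\sum_{k\in\rm BZ}\Big|\sum_iq_ie^{i(k+b)\cdot r_i}\Big|^2\le C\,Q(q).\tag{20}
$$

For each pair $b,b'$ we apply the Cauchy–Schwarz inequality to the sum over $k$. The factor $1+|k+b|$ allows for the derivative. Since $\sum_b\omega_b$ is finite, Eq. (17) follows.

Taking $q_i=q_i'=e_i$ gives the energy bound. For the force, let $f_i=\partial\Delta\mathcal H/\partial r_{i\mu}$ and take $q_i=e_if_i$, $q_j'=e_j$. The left side of Eq. (17) is then $\sum_if_i^2$. Moreover $Q(q)\le e^2\max_nN_n\sum_if_i^2$ and $Q(q')\le e^2N\max_nN_n$. This proves Result 1.

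Applied to a single point, the same argument shows that the self-energy equals $\frac12e^2\Phi_G(0)+O(e^2\eta)$. It therefore needs no correction.

The bound also controls the sampled distribution. Let $\langle\cdot\rangle$ and $\langle\cdot\rangle_E$ denote averages with the Boltzmann factors of $\mathcal H_{\rm conf}$ and $U+\mathcal H_E$. The sum of the two relative entropies between these distributions is $\beta\langle\Delta\mathcal H+\mathcal H_0\rangle_E-\beta\langle\Delta\mathcal H+\mathcal H_0\rangle$. For $L\ge l_B$ it is at most

$$
C\eta\,l_B\sum_n\big(\langle N_n^2\rangle+\langle N_n^2\rangle_E\big)+22\,e^{-\pi L/2l_B}.\tag{21}
$$

## 5. Analytical Results

We first count operations. Coupling one particle to the field costs $O(P^3)$. Since $K$ is a product of one-dimensional stencils, the field update costs $O(PV)$. The number of pairs within $r_c$ is at most $CP^3\sum_nN_n^2$.

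Nothing above restricts the physical size of a cell. We may therefore choose $L=\lceil N^{1/3}\rceil$, whatever the density. Suppose that $\sum_nN_n^2=O(N)$, as for a homogeneous fluid. An energy error of $\varepsilon e^2/\epsilon_0a$ per particle then requires $P=(8/\pi^2)\ln(1/\varepsilon)+O(1)$. One time step costs

$$
O\big(N\log^3(1/\varepsilon)\big)\tag{22}
$$

operations, each confined to a region of diameter $O(Pa)$.

Higher accuracy does not make the coupling to the field stiffer. Regard $W_\mu(\cdot,r)$ as a link field. Its entries sum to one and are at most $CP^{-3/2}$, so Eq. (5) gives $W\cdot KW\le CP^{-3/2}$. The thermal force $e_iW\cdot KD_\perp$ has variance at most $e^2W\cdot KW/\beta$. Both bounds decrease as $P$ grows.

We next ask whether the range could grow more slowly than $\ln(1/\varepsilon)$. Consider any pair interaction of the form

$$
\Phi(r,r')=\Phi_{\rm sr}^{\rm per}(r,r')+\sum_{n,n'}u(r-n)\,G'(n-n')\,u(r'-n').\tag{23}
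$$

The integrable assignment function $u$ and the periodic Green's function $G'$ are arbitrary and may depend on $L$. The correction $\Phi_{\rm sr}$ is independent of $L$ and invariant under common lattice translations of its arguments. It vanishes for $|r-r'|>R$ and satisfies $\sup_r\int|\Phi_{\rm sr}(r,r')|\,d^3r'\le A$. This class includes MEMD with or without Yukawa subtraction, and mesh Ewald energies on a single lattice.

We say that the scheme has accuracy $\varepsilon$ if, for all large $L$, the operator with kernel $\Phi-\Phi_E$ has norm at most $\varepsilon$ on neutral square-integrable charge densities. For such a density $q$ we have $Q(q)\le\int|q|^2$. By Eq. (17), our scheme thus has accuracy $C\eta$, with $R=r_c$ and $A\le\int v=P/4$.

**Result 2.** *Every scheme of the form (23) with accuracy $\varepsilon$ satisfies*

$$
\varepsilon\ge\frac{e^{-2\pi R}}{(2\pi)^4(1+2A)} .\tag{24}
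$$

The proof uses two waves that the lattice cannot distinguish. Let $L$ be even, let $t\in(2\pi/L)\mathbb Z$, and take the normalized plane waves with $k_\pm=(\pm\pi,t,0)$. Since $k_+-k_-$ is a reciprocal lattice vector, the $2\times2$ matrix of the lattice term in Eq. (23) has rank at most one. The matrix of $\Phi_E$ is $I/(\pi^2+t^2)$. The matrix of the correction is

$$
Y_{\alpha\alpha'}(t)=\int_{[0,1]^3}d^3r\int d^3r'\,e^{-i\pi(\alpha r_1-\alpha'r_1')}\,e^{it(r_2'-r_2)}\,\Phi_{\rm sr}(r,r'),\qquad\alpha,\alpha'=\pm1 .
$$

It is independent of $L$ and entire in $t$, and its entries are bounded by $Ae^{R|\operatorname{Im}t|}$.

The matrix $X(t)=I/(\pi^2+t^2)-Y(t)$ lies within $\varepsilon$ of a singular matrix and has norm at most $1+2A$. Hence $|\det X(t)|\le\varepsilon(1+2A)$. By continuity and the freedom in $L$, this holds for all real $t$. Now set

$$
\Pi(t)=\frac{e^{2iRt}}{(t+i\pi)^4}\det\big[I-(\pi^2+t^2)Y(t)\big].
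$$

This function is analytic and bounded in the closed upper half plane. On the real axis its modulus is $|\det X(t)|$. The maximum principle for bounded functions in a half plane gives $|\Pi(i\pi)|\le\varepsilon(1+2A)$. At $t=i\pi$ the determinant equals one, so $|\Pi(i\pi)|=e^{-2\pi R}/(2\pi)^4$. This proves Result 2.

If $A$ grows at most polynomially with $R$, a range of about $0.16\ln(1/\varepsilon)$ is therefore necessary. Our cutoff is $0.98\ln(1/\varepsilon)+O(1)$ or less, and our stencils are proportional to it. The range is thus optimal up to a constant factor. The argument does not bound the operation count from below.

Finally, we turn to time discretization. The integrator of Appendix B has time step $h$ and particle friction $\zeta>0$. It applies neither noise nor friction to the field.

**Result 3.** *Let $hc\le1/17$. The integrator maintains Gauss' law exactly, has the cost (22), and preserves the probability distribution*

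$$
\pi_h\propto e^{-\beta\mathcal H_h}\lambda,\qquad
\mathcal H_h=\mathcal H-\frac{h^2c^2}{8}\,(\operatorname{curl}^\top B)\cdot K(\operatorname{curl}^\top B).\tag{25}
$$

*It is ergodic: for $\lambda$-almost every initial state in $\Gamma$, the time average of any given integrable observable converges almost surely to its $\pi_h$ average. The same invariance and ergodicity hold for the lattice model of Ref. [8], with $hc<1/\sqrt3$.*

The extra term in Eq. (25) involves only $B$. Positions, momenta and electric field therefore have exactly their canonical distribution, for every admissible $h$ and $c$. In particular, Eq. (10) and equipartition for the $2(V-1)$ transversal modes give

$$
\Big\langle\frac12\rho\cdot G\rho\Big\rangle=\frac12\big\langle D\cdot KD-V\bar D^2\big\rangle-\frac{V-1}{\beta}\tag{26}
$$

without a time step error. This removes the bias that Ref. [8] identified as the likely cause of its divergent energy estimates at small lattice spacing.

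## 6. Conclusions

A local dynamics on a single lattice can reproduce the equilibrium statistics of Coulomb systems with exponential accuracy. One lattice site per particle suffices, and the required range is optimal up to a constant factor. Neither a self-energy subtraction nor a field thermostat is needed, and the time step does not affect static averages.

These statements concern equilibrium. Instantaneous forces still contain retardation and transversal noise, so accurate trajectories still require a large $c$. The ergodicity proof gives no relaxation rate and does not cover dynamics without any thermostat. The winding number, in particular, may relax slowly when the ions are strongly bound.

We have neither evaluated the constant $C$ nor run simulations. Our stability limit on $hc/a$ is about ten times stricter than that of Ref. [8], although $a$ can be much larger. Benchmarks will have to show at which accuracy and system size the method becomes faster than mesh Ewald codes.

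## Appendix A. Details about Discretization

**Sums over cells.** For a function $\varphi$ on $\mathbb R^3$, let $\|\varphi\|_*=\sum_{n\in\mathbb Z^3}\sup_{n+[-1,1]^3}|\varphi|$. Group the points by cells and apply the Cauchy–Schwarz inequality for each offset between cells. This gives

$$
\Big|\sum_{i,j}q_iq_j'\,\varphi^{\rm per}(r_i-r_j')\Big|\le\|\varphi\|_*\sqrt{Q(q)Q(q')} .\tag{A1}
$$

To obtain Eq. (20), absorb $e^{ib\cdot r_i}$ into $q_i$. Insert the factor $e^{3-k^2/\pi^2}$, which is at least one on BZ, and extend the sum to all wave vectors. Poisson summation turns the result into a sum of the form (A1) with a fixed Gaussian $\varphi$.

The function $\varphi=v-v_c$ equals $\min\{v(r),v(r_c)\}$. Since $\operatorname{erfc}x\le e^{-x^2}$, both $\varphi$ and its gradient are bounded by $C\exp[-\max(r,r_c)^2/P]$. Their norms $\|\cdot\|_*$ are therefore at most $CP^3e^{-1.44P}\le C\eta$, because $\pi^2/8<1.44$. By Eq. (A1), this term satisfies Eq. (17).

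**The truncated cloud.** We have $\hat g(t)=e^{-Pt^2/8}$, so $\hat g(\pi)=\eta$. The truncation removes the mass $\tau=\operatorname{erfc}\sqrt{2P}\le e^{-2P}$.

The function $g_P-g$ is even and has zero integral. Its total variation and $\int(1+x^2)|g_P-g|\,dx$ are both at most $CP^2e^{-2P}\le C\eta$. Hence

$$
|\hat g_P(t)-\hat g(t)|\le C\eta\min\{t^2,(1+|t|)^{-1}\}.\tag{A2}
$$

Two consequences will be used:

$$
(1+|t|)\,|\hat g_P(t)|\le C\eta\quad(|t|\ge\pi),\qquad
\hat g_P(t)\ge\frac{\eta-\tau}{1-\tau}>0\quad(|t|\le\pi).\tag{A3}
$$

The first follows from Eq. (A2), since $(1+t)\hat g(t)$ decreases for $t\ge\pi$. The second holds because the removed tail changes the Fourier integral by at most $\tau$.

**The principal term.** Put $\theta(t)=T(t)/T_\infty(t)$ for $|t|\le\pi$. The positivity of the $\gamma_l$ and the bound $y\le t^2/4$ give

$$
\frac4{\pi^2}\le\theta\le1,\qquad 1-\theta\le\frac{\pi^2}4y^{P+1}\le Ct^2y^P .
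$$

Furthermore, $y=\cos^2[(\pi-|t|)/2]\le e^{-(\pi-|t|)^2/4}$, and $t^2+(\pi-|t|)^2\ge\pi^2/2$. Therefore

$$
(1-\theta(t))\,\hat g(t)^2\le C\eta\,t^2 .\tag{A4}
$$

Thus the filter is accurate wherever the cloud has appreciable weight.

We have $4y_\mu T_\mu=k_\mu^2\theta_\mu$ and $\hat s=\hat g_P/T_\infty$ on $[-\pi,\pi]$. For $k\ne0$, Eq. (9) then gives $\hat G\le C/k^2$ and

$$
k^2\hat G\hat S^2=\Xi\prod_\mu\hat g_P(k_\mu)^2,\qquad
\Xi=\frac{k^2\prod_\mu\theta_\mu^2}{\sum_\mu k_\mu^2\theta_\mu}.
$$

Since $\prod_\mu\theta_\mu^2\le\Xi\le1$, we have $0\le1-\Xi\le2\sum_\mu(1-\theta_\mu)$. Using $|\hat g_P|,|\hat g|\le1$ and Eqs. (A2) and (A4), we find

$$
\big|k^2\hat G\hat S^2-e^{-\sigma^2k^2}\big|\le2\sum_\mu\Big[(1-\theta_\mu)\hat g(k_\mu)^2+|\hat g_P(k_\mu)-\hat g(k_\mu)|\Big]\le C\eta\,k^2 .
$$

This is Eq. (19) for $b=b'=0$.

**The aliasing terms.** For all real $t$ we have $\hat s(t)=4\hat g_P(t)\sin^2(t/2)/t^2$. Let $t=k_\mu+b_\mu$ with $b_\mu\ne0$. Then $|t|\ge|b_\mu|/2\ge\pi$ and $4\sin^2(t/2)\le k_\mu^2$. By Eq. (A3),

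$$
(1+|t|)\,|\hat s(t)|\le C\eta\,k_\mu^2/b_\mu^2 .
$$

For $b_\mu=0$ the left side is at most $1+\pi$. Multiplying over the three directions gives

$$
(1+|k+b|)\,|\hat S(k+b)|\le C\eta\,k^2\omega_b\qquad(b\ne0).
$$

The factor $k^2$ cancels the singularity of $\hat G$, which is why the estimate is uniform in $L$. The first term of Eq. (18) thus obeys Eq. (19) whenever $(b,b')\ne(0,0)$.

For $b=b'\ne0$, the second term obeys it too, because $\hat g(t)^2\le\eta e^{-t^2/8}$ for $|t|\ge\pi$. This completes the proof of Eq. (19).

## Appendix B. Integrator

Let $\Lambda^{i\mu}_\ell$ move particle $i$ by $\ell$ along axis $\mu$ and update the field by the exactly integrated current:

$$
r_i\to r_i+\ell\hat\mu,\qquad D_\mu(n)\to D_\mu(n)-e_i\int_0^\ell W_\mu(n,r_i+x\hat\mu)\,dx .\tag{B1}
$$

These maps form a continuous one-parameter group on $\Gamma$ and maintain Gauss' law. They preserve $\lambda$, because the shift of $D_\perp$ depends only on the positions and on $\ell$.

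A time step begins with the following operations, performed for each pair $(i,\mu)$ in a fixed order.

1. Replace $p_{i\mu}$ by $\alpha p_{i\mu}+\sqrt{(1-\alpha^2)m/\beta}\,\mathcal N$, where $\alpha=e^{-\zeta h/2m}$ and $\mathcal N$ is a fresh standard Gaussian number.
2. Add $hF_{i\mu}/2$ to $p_{i\mu}$. Apply $\Lambda^{i\mu}_\ell$ with $\ell=hp_{i\mu}/m$. Add $hF_{i\mu}/2$ again, using the new force.
3. Accept operation 2 with probability $\min\{1,e^{-\beta(\mathcal H_{\rm new}-\mathcal H_{\rm old})}\}$ if $|\ell|<1$, and with probability zero otherwise. On rejection, undo it and reverse $p_{i\mu}$.
4. Repeat operation 1.

The time step ends with the field update $\Psi$:

$$
D^*=D+\frac{hc}2\operatorname{curl}^\top B,\qquad
B'=B-hc\operatorname{curl}KD^*,\qquad
D'=D^*+\frac{hc}2\operatorname{curl}^\top B' .\tag{B2}
$$

The field change $\Delta D$ in Eq. (B1) is a tensor product of three arrays of length $O(P)$, and so is $K\Delta D$. If $E$ is stored, both its update and the field energy change $\Delta D\cdot E+\frac12\Delta D\cdot K\Delta D$ cost $O(P^3)$. This gives the cost (22). Moves of particles separated by more than a fixed multiple of $P$ commute and can run in parallel.

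**Invariance.** Operations 1 and 4 preserve the Maxwell distribution. Operation 2 followed by reversal of $p_{i\mu}$ is an involution that preserves $\lambda$ and $|\ell|$. The Metropolis rule for this involution, followed by another reversal, is exactly operations 2 and 3. They leave $B$ unchanged and therefore preserve $\pi_h$.

The map $\Psi$ consists of three shears and also preserves $\lambda$. Write $\|D\|_K^2=D\cdot KD$. Expanding the first and third relations in Eq. (B2) and using the second, we obtain

$$
\begin{aligned}
\|D\|_K^2-\tfrac{h^2c^2}4\|\operatorname{curl}^\top B\|_K^2&=\|D^*\|_K^2+B\cdot(B'-B),\\
\|D'\|_K^2-\tfrac{h^2c^2}4\|\operatorname{curl}^\top B'\|_K^2&=\|D^*\|_K^2-B'\cdot(B'-B).
\end{aligned}
$$

The second line minus the first is $B\cdot B-B'\cdot B'$, so $\Psi$ conserves $\mathcal H_h$. It matters here that $D$, rather than $B$, receives the half steps. The opposite order would modify the electric energy.

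Since $\|\operatorname{curl}\|^2\le12$, the magnetic part of $\mathcal H_h$ is positive definite if $3h^2c^2\|K\|<1$. By Eq. (5), this holds for $hc\le1/17$. For $K=1$ it holds for $hc<1/\sqrt3$. Thus $\pi_h$ is normalizable and has the same null sets as $\lambda$.

**Ergodicity.** By the ergodic theorem for stationary Markov chains, it suffices to show that a bounded function $f$ fixed by the transition operator is almost everywhere constant. All equalities below hold almost everywhere.

*(a) The function is invariant under every elementary move.* Write the transition operator as a product $\mathcal P_1\cdots\mathcal P_I$ of the elementary steps, counting operations 2 and 3 as one step. Put $f_I=f$ and $f_{l-1}=\mathcal P_lf_l$, so that $f_0=f$.

Each $\mathcal P_l$ is a contraction in $L^2(\pi_h)$, so all $f_l$ have the same norm. For the successive states $Z_l$ of the stationary chain,

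$$
\big\langle[f_l(Z_l)-f_{l-1}(Z_{l-1})]^2\big\rangle=\|f_l\|^2-\|f_{l-1}\|^2=0 .
$$

The thermostat has a positive transition density in $p_{i\mu}$. The functions before and after it are therefore equal and independent of $p_{i\mu}$.

Let $f^-$ and $f^+$ be the functions before and after the Metropolis step. Both are independent of $p_{i\mu}$. The displacement $\ell$ has a positive density, and for $|\ell|<1$ the acceptance probability is almost surely positive. Hence $f^-=f^+\circ\Lambda^{i\mu}_\ell$ for almost all $|\ell|<1$.

The right side is continuous in $\ell$ as a locally integrable function, so this identity holds for all $|\ell|<1$. Setting $\ell=0$ gives $f^-=f^+$. Proceeding through the time step, we conclude that $f$ is independent of all momenta and invariant under all $\Lambda^{i\mu}_\ell$ and under $\Psi$.

*(b) Closed particle paths generate all transversal fields.* Move particle $i$ along the axes to a point $x$, carry it counterclockwise around a square of side $\ell$ in the 1–2 plane, and retrace the first path. The contributions of the outward and return paths cancel. Using $s'(x)=w(x+\frac12)-w(x-\frac12)$, the net effect is

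$$
D\to D-e_i\operatorname{curl}^\top\!\int_{\rm square}\psi_{x'}\,d^2x' ,\tag{B3}
$$

where $\psi_x$ is the field on the 1–2 plaquettes given by

$$
\psi_x(n)=w(n_1+\tfrac12-x_1)\,w(n_2+\tfrac12-x_2)\,s(n_3-x_3).
$$

Fix all variables except $D_\perp$. The translations of $D_\perp$ that leave $f$ unchanged almost everywhere form a closed additive group. By Fubini's theorem, for almost all values of the fixed variables this group contains the shifts (B3) for all rational $x-r_i$ and $\ell$. By continuity it contains them for all $x$ and $\ell$.

Repeat a small loop $\lfloor t/\ell^2\rfloor$ times, in either sense, and let $\ell\to0$. The group then contains the whole line through $\operatorname{curl}^\top\psi_x$, at every point $x$ where $\psi_x$ is continuous.

These $\psi_x$ span all fields on the 1–2 plaquettes. Indeed, suppose $\phi\cdot\psi_x=0$ for almost all $x$. Fourier transformation in $x$ gives

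$$
\hat\phi(k)\,\hat w(k_1)\,\hat w(k_2)\,\hat s(k_3)=0\qquad(k\in\mathrm{BZ}).
$$

By Eq. (A3), $\hat w$ and $\hat s$ have no zeros on $[-\pi,\pi]$. This is also true for $P=0$, where $\hat g_P=1$. Hence $\phi=0$.

The other two orientations are treated in the same way. The group therefore contains the entire range of $\operatorname{curl}^\top$, and $f$ is independent of $D_\perp$.

*(c) The remaining variables drop out.* Express $r$ and $z$ through unfolded particle coordinates. Since $e_i=\pm e$, these cover all values of $z$. Invariance under the maps $\Lambda^{i\mu}_\ell$ now means invariance under every translation of the unfolded coordinates. Thus $f$ depends on $B$ alone.

Invariance under $\Psi$ then gives $f(B)=f(B')$. By Eq. (B2), $B'$ is an affine function of $D_\perp$ with linear part $-hc\operatorname{curl}K$. Because $K$ is positive definite, this maps the range of $\operatorname{curl}^\top$ bijectively onto the range of curl. At fixed $B$, the field $B'$ therefore takes every admissible value as $D_\perp$ varies. Hence $f$ is constant, which proves Result 3.
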